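# Finding the Closest Pair Inside a Query Box with Linear Storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** A range closest-pair query on a set $P$ of $n$ points asks for a closest pair among the points of $P$ inside a query range $Q$. We give data structures with $O(n)$ storage and $\operatorname{polylog} n$ query time for vertical slabs in $\mathbb R^d$, for axis-aligned rectangles in the plane, and for orthants and fat axis-aligned boxes in $\mathbb R^3$. The best previous query time with linear storage was $O(n^{1/2+\varepsilon})$, even for slabs. For the ranges in $\mathbb R^3$ it was about $\sqrt n$, even with near-linear storage. Our bounds extend to orthants and fat boxes in $\mathbb R^4$ when $P$ has polynomial spread. Without a bound on the spread, or in five or more dimensions, these queries are as hard as set disjointness.

## 1 Introduction

Range searching is often used to obtain a summary of the points in a query range rather than a list of them. Summaries such as the number of points can be assembled from the summaries of a few canonical subsets. The closest pair cannot, because its two points may lie in different subsets. This is what makes the *range closest-pair problem*, introduced by Shan et al. [12], difficult: store a set $P$ of $n$ points so that a closest pair of $P\cap Q$ can be found quickly for any query range $Q$.

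For axis-aligned rectangles in the plane, a series of results [8, 13] led to the structure of Xue et al. [15], with $O(n\log^2 n)$ storage and $O(\log^2 n)$ query time. Slabs [15] and fat rectangles [2] admit $O(n\log n)$ storage with $O(\log n)$ query time, quadrants admit linear storage [15], and squares reduce to range-minimum queries [10]. A natural plan is to store every pair that can be an answer, but slabs alone can have $\Theta(n\log n)$ different answers [4]. Biniaz et al. [4] set out to handle slabs with linear storage, and obtained query time $O(n^{1/2+\varepsilon})$.

For boxes in three or more dimensions, Chan et al. [5] achieve query time $O(\sqrt n\operatorname{polylog} n)$ with near-linear storage, and they prove a matching conditional lower bound. That bound needs long, thin boxes and does not apply to cubes or orthants. Two questions therefore remain. Is polylogarithmic query time compatible with linear storage for slabs and rectangles? And for which boxes is it attainable beyond the plane?

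We resolve both questions, the negative part of the second under the conjecture used in [5]. Our *query families* consist either of all axis-aligned boxes of one *type*, which specifies which of the $2d$ possible sides are present, or of all *fat* axis-aligned boxes, whose aspect ratio is at most a constant $\alpha\ge1$. The *order* of a type is the largest number of its sides that are parallel to one coordinate axis. The order of the fat boxes in $\mathbb R^d$ is defined to be $d-1$. The *spread* $\Phi$ of $P$ is the ratio of its largest to its smallest distance. Our results depend only on the order.

| Order | Examples | Result |
|---|---|---|
| $\le2$ | slabs in $\mathbb R^d$; rectangles in $\mathbb R^2$; orthants and fat boxes in $\mathbb R^3$ | $O(n)$ storage and $\operatorname{polylog} n$ query time |
| $3$ | orthants and fat boxes in $\mathbb R^4$ | $O(n)$ storage and $\operatorname{polylog}(n\Phi)$ query time; as hard as set disjointness for unrestricted $\Phi$ |
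| $\ge4$ | orthants and fat boxes in $\mathbb R^d$, $d\ge5$ | as hard as set disjointness, even for polynomial $\Phi$ |

Our method comes from de Berg, Gudmundsson and Mehrabi [3], who report pairs of objects that intersect inside a query box. They attach a few extremal *witnesses* to each object, and show that every relevant pair is detected either by a witness of one of its members or at a corner of the query. We prove such a statement for closest pairs. In the plane, Bae and Smid [2] also treat the corners of a fat rectangle separately.

We need $O(\log n)$ witnesses per point, too many to store. However, each of them can be recomputed by ordinary range queries. This lets us search among them by function inversion [6, 9], following Aronov et al. [1]. McCauley [11] uses inversion in a similar way to save storage in nearest-neighbor searching.

## 2 Arbitrary point sets

The dimension $d\ge2$ is a constant, and the points of $P$ are distinct and given in a read-only array. We work on a real RAM with the usual arithmetic on $O(\log n)$-bit integers, which we call words. Apart from the input array, our structures store only words. Randomization is used only in preprocessing, so answers are always correct and query bounds hold in the worst case.

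We will assign to every $p\in P$ some points of $P$ as its witnesses. If $w\ne p$ is a witness of $p$, we call $(p,w)$ a *witness pair*. A query $Q$ is answered in two steps.

1. Compute a constant number of *seeds*, which are points of $P\cap Q$ close to the corners of $Q$, and find a closest pair among them.
2. Find a shortest witness pair with both points in $Q$.

We return the shorter of the pairs found, if there is one. Both steps produce only pairs from $P\cap Q$. The procedure is therefore correct if some closest pair of $P\cap Q$ consists of two seeds or is a witness pair.

**Searching among items that are not stored.** The next lemma is the technique of Aronov et al. [1], with parameters chosen to save polylogarithmic factors. Since those factors matter here, Appendix A contains a full proof.

**Lemma 1.** *Let $D$ be a constant, $N\ge2$ and $s\ge1$. Suppose that a procedure computes, for any item $x\in\{0,\dots,N-1\}$, a point in $\mathbb R^D$ and a weight in $\mathbb R\cup\{\infty\}$ in time $\tau\ge1$. Then a structure of $O(1+N/s)$ integers of $O(\log N)$ bits supports the following in $\tau\,(s\log N)^{O(1)}$ time:*

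*(i) count the items in a query box, and find one of minimum weight;*

*(ii) list the items in a query box, if there are at most $s$;*

*(iii) find the item with a given rank in the first coordinate.*

*The sides of a query box may be open, closed or absent, and ties are broken by index. The expected construction time is $N\tau\,(s\log N)^{O(1)}$.*

Call the functions $\pm x_1,\dots,\pm x_d$ *directions*, and say that $\pm x_k$ *belong to* axis $k$. Write $\square(c,r)=\{x:\|x-c\|_\infty\le r\}$. Put $\alpha=1$ if the query family is given by a type, and let $K=(\lfloor8\alpha\sqrt d\rfloor+1)^d$. For a box $R$, a point $c$ and a direction $f$, we define three operations.

- $\mathrm{Extreme}(R,f)$ is the point of $P\cap R$ minimizing $f$, with ties broken by index.
- $\mathrm{Radius}(c,R,j)$ is the smallest $r$ such that $|P\cap R\cap\square(c,r)|\ge j$, or $\infty$ if there is none.
- $\mathrm{Near}(c,R)$ is the set of points $p\in P\cap R$ with $\|p-c\|_\infty<\mathrm{Radius}(c,R,K+1)$.

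The set $\mathrm{Near}(c,R)$ has at most $K$ points, and it has the following property.

> **(N)** If $R\cap\square(c,r)$ contains at most $K$ points of $P$, then all of them are in $\mathrm{Near}(c,R)$.

**Lemma 2.** *For any constant $\gamma\ge0$, the three operations can be performed in $\operatorname{polylog} n$ time with a structure of $O(n/\log^\gamma n)$ words, built in $O(n\operatorname{polylog} n)$ expected time.*

*Proof.* Apply Lemma 1 to $P$ with $s=K\log^\gamma n$, once for each direction $f$. Use $f$ as the weight, and take the axis of $f$ as the first coordinate. This provides Extreme, range counting, and access to $P$ in the sorted order of any direction.

A finite value of Radius equals $f(p)-f(c)$ for some direction $f$ and some $p\in P$. For each $f$, we find by binary search the smallest nonnegative number of this form for which the count is at least $j$. The minimum over all $f$ is the answer. Finally, Near asks for the points in a box that contains at most $K\le s$ of them, which is operation (ii). □

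**Active sides.** For the correctness proofs, fix a query box $Q$ and a closest pair $a,b$ of $P\cap Q$. Let $z$ be the midpoint of $ab$, and put
$$\delta=\|a-b\|_2,\qquad \rho=\|a-b\|_\infty\le\delta .$$
A cube of edge length $8\alpha\delta$ can be cut into $K$ cubes of diameter less than $\delta$. This gives a packing bound.

> **(P)** Every cube $\square(c,4\alpha\delta)$ contains at most $K$ points of $P\cap Q$.

We view a side of $Q$ as a constraint $e(x)\le q_e$, where $e$ is a direction. The side and its direction are *active* if $q_e<e(z)+2\delta$. Inactive sides have no effect close to the pair.

> **(L)** A point within $L_\infty$-distance $\delta$ of $a$ or $b$ lies in $Q$ if it satisfies all active sides.

Indeed, such a point $x$ has $e(x)\le e(z)+3\delta/2$ for every direction $e$. The query algorithm never needs to know which sides are active.

### 2.1 Ranges with two sides

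We begin with slabs and other ranges with two sides, for which Step 2 will suffice. For a point $p$ and a set $F$ of directions, let
$$R(p,F)=\{x: e(x)\le e(p)\text{ for all }e\in F\}.$$
Each $p\in P$ receives two kinds of witnesses.

- The *near witnesses* of $p$ are the points of $\mathrm{Near}(p,R(p,F))$, over all sets $F$.
- For a radius $r>0$, cut $\square(p,3r)$ into $(12d)^d$ closed cubes of edge length $r/(2d)$, called cells. The *extreme witnesses of $p$ at radius $r$* are the points $\mathrm{Extreme}(C\cap R(p,F),f)$, over all cells $C$, sets $F$ and directions $f$.

There are $O(1)$ near witnesses, and $O(1)$ extreme witnesses per radius. In this section we use the radii
$$r_i(p)=\mathrm{Radius}(p,\mathbb R^d,2^i),\qquad 1\le i\le\lfloor\log_2 n\rfloor .$$
Choosing radii by the number of enclosed points is a known way to avoid a dependence on the spread; see Slivkins [14].

Say that a radius $r$ *fits* if $\rho/3\le r\le4\rho/3$. Say that $a$ *covers* $b$ if $e(b)>e(a)$ holds for at most one active direction $e$.

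**Lemma 3.** *If $a$ covers $b$ and $r$ fits, then $b$ is an extreme witness of $a$ at radius $r$.*

*Proof.* Since $\rho\le3r$, some cell $C$ of $\square(a,3r)$ contains $b$. Its Euclidean diameter is at most $r/2<\delta$. Let $F$ be the set of active directions $e$ with $e(b)\le e(a)$. Let $f$ be the remaining active direction, or an arbitrary direction if none remains.

The box $C\cap R(a,F)$ contains $b$, so the witness $w=\mathrm{Extreme}(C\cap R(a,F),f)$ exists. We have $e(w)\le e(a)$ for all $e\in F$, and $f(w)\le f(b)$. As $a,b\in Q$, the point $w$ satisfies every active side. Moreover $\|w-b\|_2<\delta$, so $w\in Q$ by (L). Distinct points of $P\cap Q$ are at least $\delta$ apart, and hence $w=b$. □

**Lemma 4.** *If at most two sides are active, then one of $a,b$ is a witness of the other.*

*Proof.* Name the two points so that
$$\nu:=|P\cap\square(a,\rho/3)|\le|P\cap\square(b,\rho/3)|.$$
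These two cubes are disjoint and lie in $\square(a,4\rho/3)$, which therefore contains at least $2\nu$ points. Choose $i$ with $\nu<2^i\le2\nu$. Then $\rho/3<r_i(a)\le4\rho/3$, so $r_i(a)$ fits.

*Case A: $a$ covers $b$.* By Lemma 3, $b$ is an extreme witness of $a$.

*Case B: $a$ does not cover $b$.* Let $F$ be the set of active directions. Then $|F|=2$ and $e(b)>e(a)$ for both $e\in F$, so $a\in R(b,F)\cap\square(b,\delta)$. This region lies in $Q$ by (L), so it contains at most $K$ points of $P$ by (P). By (N), $a$ is a near witness of $b$. □

It remains to carry out Step 2 within our storage bound.

**Theorem 1.** *Let $P$ be a set of $n$ points in $\mathbb R^d$, and let $\gamma\ge0$ be a constant. With $O(n/\log^\gamma n)$ words in addition to the input, a closest pair inside any axis-aligned range with at most two sides can be found in $\operatorname{polylog} n$ time. The expected preprocessing time is $O(n\operatorname{polylog} n)$.*

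*Proof.* By Lemma 4, Step 2 alone gives a correct answer. To implement it, first build the structure of Lemma 2.

An extreme witness is specified by a label $(p,i,C,F,f)$, where $C$ is given by its position in the grid. A near witness is specified by a label $(p,F,\ell)$ with $1\le\ell\le K$, which refers to the $\ell$-th point of $\mathrm{Near}(p,R(p,F))$ in order of index. Every point has the same number of labels. Thus we can number all labels by $0,\dots,N-1$, with $N=O(n\log n)$, and decode a number in constant time. By Lemma 2, the witness $w$ can be computed from its label in $\tau=\operatorname{polylog} n$ time.

Regard the label as an item with point $(p,w)\in\mathbb R^{2d}$ and weight $\|p-w\|_2^2$. If the witness does not exist or equals $p$, use the point $(p,p)$ and the weight $\infty$. Apply Lemma 1 to these items with $s=\log^{\gamma+1}n$. Step 2 is now a minimum-weight query with the box $Q\times Q$, where an answer of infinite weight is discarded. The bounds follow from Lemmas 1 and 2. □

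### 2.2 Ranges with corners

A rectangle, or a cube in $\mathbb R^3$, can have more than two active sides. We show that the closest pair is then found in Step 1. The seed set is the union of the sets $\mathrm{Near}(v,Q)$ over all corners $v$ of $Q$. It has at most $2^dK$ points, and it is empty if $Q$ has no corner.

**Lemma 5.** *Let $Q$ belong to a query family of order $\kappa$. Then $a$ and $b$ are both seeds, or at most $\kappa$ sides are active.*

*Proof.* *Case A: every axis has an active direction.* Choose one active side for each axis. These sides meet in a corner $v$ of $Q$. Since $z\in Q$, each of them satisfies $0\le q_e-e(z)<2\delta$. Hence $\|v-z\|_\infty<2\delta$, and $a,b\in\square(v,3\delta)$. By (P) and (N), both points are in $\mathrm{Near}(v,Q)$.

*Case B: some axis $k$ has no active direction.*

*Case B-1: the family is given by a type.* All active sides belong to other axes, so they are parallel to axis $k$. There are at most $\kappa$ such sides.

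*Case B-2: the family consists of fat boxes.* If no axis has two active directions, then at most $d-1=\kappa$ sides are active. Otherwise two opposite sides are both at distance less than $2\delta$ from $z$. Then $Q$ has an edge shorter than $4\delta$, so all its edges are shorter than $4\alpha\delta$. Thus $Q\subseteq\square(v,4\alpha\delta)$ for any corner $v$. By (P) and (N), every point of $P\cap Q$ is a seed. □

This completes our main result.

**Theorem 2.** *Let $P$ be a set of $n$ points in $\mathbb R^d$. For any query family of order at most two, there is a data structure of size $O(n)$ that finds a closest pair inside a query range in $\operatorname{polylog} n$ time. This includes rectangles in the plane, and orthants and fat boxes in $\mathbb R^3$. The expected preprocessing time is $O(n\operatorname{polylog} n)$. For any constant $\gamma$, the storage in addition to the input can be made $O(n/\log^\gamma n)$ words.*

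*Proof.* By Lemmas 4 and 5, the pair $a,b$ consists of two seeds or is a witness pair, so the query procedure is correct. Step 1 takes at most $2^d$ Near operations and a constant number of distance comparisons. Step 2 uses the structure from the proof of Theorem 1, which accepts an arbitrary box $Q$. □

## 3 Point sets with small spread

With three active sides, one point of the pair still covers the other. It may, however, have no fitting radius among the $r_i$. When the spread is small we can afford to give every point all scales.

Let $\rho_{\min}$ and $\rho_{\max}$ be the smallest and largest $L_\infty$-distance in $P$. We now define the extreme witnesses of every point using the radii $2^i\rho_{\min}$, for all integers $i\ge0$ with $2^i\rho_{\min}\le\rho_{\max}$. Since $\rho_{\max}/\rho_{\min}\le\sqrt d\,\Phi$, there are $O(1+\log\Phi)$ radii.

**Lemma 6.** *With these radii, if at most three sides are active, then one of $a,b$ is a witness of the other.*

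*Proof.* The active directions with $e(b)>e(a)$ and those with $e(a)>e(b)$ form two disjoint sets. One of the sets has at most one element, so one of the points covers the other. One of the radii lies in $(\rho/2,\rho]$ and therefore fits. Now apply Lemma 3. □

**Theorem 3.** *Let $P$ be a set of $n$ points in $\mathbb R^d$ with spread $\Phi$, and let $\lambda=\log(n\Phi)$. For any query family of order three, there is a data structure of size $O(n)$ that finds a closest pair inside a query range in $\lambda^{O(1)}$ time. The expected preprocessing time is $n\lambda^{O(1)}$.*

*Proof.* Correctness follows from Lemmas 5 and 6. In preprocessing we obtain $\rho_{\min}$ as $\min_p\mathrm{Radius}(p,\mathbb R^d,2)$, and $\rho_{\max}$ from the bounding box of $P$. We store the number of radii and the indices of a pair realizing $\rho_{\min}$.

If there are more than $n$ radii, then $\lambda=\Omega(n)$ and we answer queries by brute force. Otherwise each of the $N=O(n\lambda)$ labels fits in $O(1)$ words. A radius can be computed by $O(\lambda)$ doublings, so a witness can be computed in $\lambda^{O(1)}$ time. We apply Lemma 1 to the labels as in Theorem 1, now with $s=\lambda$. Step 1 is unchanged. □

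## 4 The remaining ranges

In the *set-disjointness problem* we preprocess nonempty sets $S_1,\dots,S_m$ of total size $n$. A query $(i,j)$ asks whether $S_i\cap S_j$ is empty. It is conjectured that $O(n\operatorname{polylog} n)$ storage forces query time $\sqrt n$, up to polylogarithmic factors [5, 7]. We reduce this problem to closest-pair queries in any family of order at least three. We may assume that the elements are integers between $1$ and $n$.

Both reductions use planar points $a_1,\dots,a_m,b_1,\dots,b_m$, a linear map $\varphi:\mathbb R^2\to\mathbb R^d$ and a spacing $\Delta$. The image of $\varphi$ is orthogonal to the unit vector $u$ of some axis $k$. For every $i$ and every $c\in S_i$, we put the two points
$$\varphi(a_i)+c\Delta u\qquad\text{and}\qquad\varphi(b_i)+c\Delta u$$
into $P$. We call them the *$c$-copies* of $a_i$ and $b_i$. Then $|P|=2n$, and copies for different elements are at distance at least $\Delta$.

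A query will prescribe three or four sides parallel to axis $k$. All its other sides are placed beyond the point set. For fat boxes we take $k=d$ and prescribe upper sides on distinct axes, so the query can be a sufficiently large cube.

**Order at least four.** Here we embed a version of the planar gadget of Chan et al. [5]. Choose four directions $e_1,\dots,e_4$ of the family that do not belong to axis $k$. Name them so that two directions on the same axis are either $e_1,e_2$ or $e_3,e_4$. Let $\varphi(x,y)$ be the point with
$$(e_1,e_2,e_3,e_4)=(x,-x,y,-y)$$
whose other coordinates are zero. The four sides then express any rectangle in the $(x,y)$-plane. Set
$$a_i=(i,-i),\qquad b_j=(2m+j,\;2m-j),\qquad\Delta=6m .$$

The rectangle $[i,2m+j]\times[-i,2m-j]$ contains $a_i$ and $b_j$ and no other gadget point. These two points differ by less than $3m$ in each coordinate, so $\|\varphi(a_i)-\varphi(b_j)\|_2<6m=\Delta$.

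**Order three.** Three sides no longer suffice for this gadget. We use two sides to isolate $a_i$ and the third to cut off $b_1,\dots,b_{j-1}$. Growing distances then make $b_{j+1},\dots,b_m$ irrelevant.

Choose directions $e_1,e_2,e_3$ of the family that do not belong to axis $k$, named so that only $e_1,e_2$ can share an axis. Let $\varphi(x,y)$ be the point with $(e_1,e_2,e_3)=(x,-x,y)$ whose other coordinates are zero. Set
$$a_i=(i,i),\qquad b_j=(2m+1-j,\;-m4^j),\qquad\Delta=3m4^m .$$

The range $[i,2m+1-j]\times(-\infty,i]$ contains exactly the gadget points $a_i$ and $b_j,\dots,b_m$. We have
$$\|\varphi(a_i)-\varphi(b_j)\|_2\le 2\sqrt2\,m+m4^j+m<2m4^j .$$
Any other two of these gadget points differ by at least $3m4^j$ in their $y$-coordinates, so their images are at least that far apart. Also $\Delta\ge3m4^j$.

**Theorem 4.** *Suppose that closest-pair queries for some family of order at least three can be answered with storage $S(n)$ and query time $T(n)$. Then set disjointness can be solved, in the same model, with storage $S(2n)+O(n)$ and query time $T(2n)+O(1)$. For order at least four, the reduction uses only points with integer coordinates of absolute value $O(n^2)$.*

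*Proof.* Use the appropriate construction above, and query with the range for $(i,j)$. In both constructions, a pair formed by the $c$-copies of $a_i$ and $b_j$, for a single element $c$, is shorter than every pair in the range that is not of this form. Such a pair exists exactly when $S_i\cap S_j\ne\emptyset$. It therefore suffices to test whether the reported pair has this form. This takes constant time if each point records its gadget point and its element. □

Under the conjecture, the $O(\sqrt n\operatorname{polylog} n)$ query time of [5] is thus essentially optimal for near-linear storage in every family of order at least three. The construction for order three has $\log\Phi=O(n)$. So the conjecture also implies that a polynomial dependence on $\log\Phi$ in Theorem 3 cannot be avoided.

## 5 Concluding remarks

Range closest-pair queries with slabs, planar rectangles, and orthants or fat boxes in $\mathbb R^3$ can be answered in polylogarithmic time with linear storage. The exponents in our query times are large, because Lemma 1 is applied on top of itself. In particular, for planar rectangles our queries are slower than the $O(\log^2n)$ that Xue et al. [15] obtain with $O(n\log^2 n)$ storage. We do not know whether linear storage permits $O(\log n)$ query time, even for slabs.

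With more storage, the witnesses can be kept in ordinary range trees. For example, a pair lies in the orthant $\{x:x\le q\}$ exactly when its coordinatewise maximum does. For orthants in $\mathbb R^3$, Step 2 is then a three-dimensional range-minimum query on $O(n\log n)$ points, and Step 1 needs $O(\log n)$ counting queries. This gives $O(n\log^3 n)$ storage and $O(\log^4 n)$ query time.

Our structures are static. It would be interesting to know whether the bounds of Theorem 2 can be kept under insertions and deletions.

## A Omitted proofs

The proof of Lemma 1 relies on Hellman's chains [9], analyzed with hash functions of limited independence as by Fiat and Naor [6]. Write $[M]=\{0,\dots,M-1\}$.

**Lemma 7.** *Let $M,B\ge2$ and $t\ge1$ be integers. Let $g$ be a partial function from $[M]$ to $[M]$ that can be evaluated in time $\tau\ge1$ and has at most $B$ preimages per value. With $O((M/t)\log M)$ integers of $O(\log M)$ bits, we can list $g^{-1}(y)$ for any $y\in[M]$ in $\tau\,(tB\log M)^{O(1)}$ time. The expected construction time is $M\tau\,(tB\log M)^{O(1)}$.*

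*Proof.* Take a prime $p$ with $2M\le p\le4M$. Extend $g$ to $\mathbb Z_p$ by setting $g(x)=x+M$ if $x<M$ and $g(x)$ was undefined, and $g(x)=x$ if $x\ge M$. Every value still has at most $B$ preimages, and the preimages of values in $[M]$ are unchanged.

If $p<8t^3B$, we store nothing and answer a query by evaluating $g$ everywhere. Otherwise put $\mu=\lfloor p/(8t^2B)\rfloor$, so that $\mu\ge t$.

*The tables.* To build a table, choose a uniformly random polynomial $h$ of degree less than $2t$ over $\mathbb Z_p$. Generate $\mu$ *chains* $x_0,\dots,x_t$, each with its own independent uniform start $x_0$ and with $x_{j+1}=h(g(x_j))$. For every chain whose end $x_t$ is not the end of another chain, store the pair $(x_t,x_0)$. Sort these pairs, and store $h$ as well. The table takes $O(\mu+t)=O(\mu)$ integers. It *captures* the elements $x_0,\dots,x_{t-1}$ of its stored chains.

To search the table for $y$, compute $z_1=h(y)$ and $z_{j+1}=h(g(z_j))$ for $1\le j<t$. Whenever some $z_j$ is a stored end, regenerate that chain from its start and output its elements $x$ with $g(x)=y$. If a stored chain has $g(x_j)=y$ with $j<t$, then $z_{t-j}=x_t$. Hence every captured preimage of $y$ is found. The search takes $O(t^2(\tau+t)+t\log M)$ time.

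*The capture probability.* Fix $x\in[M]$. The values of $h$ are $2t$-wise independent, and two chains evaluate $h$ at most $2t$ times. Any two chains therefore have the same joint distribution as they would for a fully random function $h$.

Call a chain *simple* if $g(x_0),\dots,g(x_{t-1})$ are distinct. Each sequence $x_0,\dots,x_{t-1}$ with this property has probability $p^{-t}$. For fixed $j<t$, at least $(p-tB)^{t-1}$ of these sequences have $x_j=x$. So a given chain is simple and has $x_j=x$ with probability at least
$$\frac1p\Bigl(1-\frac{t^2B}{p}\Bigr)\ge\frac7{8p}.$$

Condition on all of $x_0,\dots,x_t$. Call an element *bad* if its $g$-value is among $g(x_0),\dots,g(x_t)$. There are at most $(t+1)B$ bad elements. Reveal a second chain one element at a time. As long as it has met no bad element, its next element is either uniformly random or a repetition of one of its own earlier elements. It thus contains a bad element with probability at most $(t+1)^2B/p\le4t^2B/p$. By the union bound, with probability at least $1/2$ no other chain contains a bad element. We then call the given chain *isolated*. An isolated chain is stored.

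The $\mu t$ events "chain $i$ is simple and isolated, and has $x$ at position $j$" are pairwise disjoint. Hence the table captures $x$ with probability at least
$$\mu t\cdot\frac{7}{16p}=\Omega\Bigl(\frac1{tB}\Bigr).$$

*The whole structure.* With $O(tB\log M)$ independent tables, every element of $[M]$ is captured with probability at least $1/2$ overall. We check this during preprocessing and start again if it fails. A query searches all tables and removes duplicates. The storage is $O(\mu tB\log M)=O((M/t)\log M)$. One construction attempt generates $O(M\log M)$ chain elements, so the time bounds follow. □

**Proof of Lemma 1.** Put $B=2\lceil s\log^D N\rceil$. If $N\le B$, we answer queries by evaluating all items. Otherwise we build a range tree that is cut off at sets of size $B$.

For a set $S$ of items and $1\le k\le D$, define $\mathcal T_k(S)$ as follows. If $|S|\le B$, it is a single node, called a *bucket*. Otherwise we split $S$ at the median of coordinate $k$ into $S'$ and $S''$, breaking ties by index. The root then has children $\mathcal T_k(S')$ and $\mathcal T_k(S'')$ and, if $k<D$, an associated structure $\mathcal T_{k+1}(S)$.

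Every node records $|S|$. A node that is not a bucket also records the indices of four items: the first, median and last item in coordinate $k$, and the item of minimum weight. The contents of the buckets are not stored.

Build $\mathcal T_1$ on all items. Each item belongs to the sets of at most $L=O(\log^DN)$ nodes, and every node represents at least $B/2$ items. So there are $O(NL/B)=O(N/s)$ nodes.

Let $M=NL$, identify $[M]$ with $[N]\times[L]$, and number the buckets by distinct elements of $[M]$. Define $g(x,\ell)$ as the number of the $(\ell+1)$-st bucket containing item $x$, in depth-first order, if that bucket exists. We can evaluate $g$ in $O(\tau L)$ time by following $x$ through the tree, comparing it with the recorded medians. The preimages of a bucket number correspond exactly to the items of that bucket, so there are at most $B$ of them. By Lemma 7 with $t=\lceil sL\log M\rceil$, a further $O(N/s)$ integers let us list any bucket in $\tau\,(s\log N)^{O(1)}$ time.

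For (i), perform the usual range-tree search. At a bucket, list its items and test each against the query box. At any other node of a tree $\mathcal T_k$, compare the extent of $S$ in coordinate $k$ with the $k$-th interval of the query.

- If they are disjoint, stop.
- If the extent lies in the interval, continue in the associated structure when $k<D$, and use the recorded count and minimum when $k=D$.
- Otherwise visit both children.

The search visits $O(\log^DN)$ nodes and accounts for each item in the box exactly once.

For (ii), note that a recorded count is used only for a set of more than $B\ge s$ items that lies entirely in the box. If the box contains at most $s$ items, the search therefore meets all of them in buckets and can list them.

For (iii), descend the main tree using the recorded sizes, and then list and sort the bucket that is reached.

Building the range tree takes $N\tau\operatorname{polylog}N$ time. Together with Lemma 7, this gives the stated construction time. □
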